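# Screened Symmetry-Improved 2PI Equations and the Infrared Limit of the Higgs Effective Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetry-improved 2PI formalism aims to resum the infrared divergences of the Standard Model effective potential while keeping the Goldstone bosons massless inside loops. Its sunset equations, however, admit no Goldstone pole at the minimum of the potential. We replace them by equations with a screened vertex and impose a second Ward identity, which fixes the curvature of the potential. For the $\mathbb O(N)$ model we prove that the new equations have a solution with positive spectral functions, at every coupling and down to zero Goldstone mass. The solution is unique under an explicit weak-coupling condition. At small coupling the resulting potential is convex and twice continuously differentiable up to its minimum, and it reproduces two-loop perturbation theory with an error that is uniform in the infrared. Existence and weak-coupling uniqueness are also established for the three-dimensional high-temperature theory.

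## 1. Introduction

Goldstone bosons obstruct the loop expansion of the Standard Model (SM) effective potential $V$ near its minimum $\phi=v$, which is where the electroweak matching conditions are imposed. In perturbation theory the remedy is to shift the Goldstone mass [1]. This has been carried out through three loops [2], justified to all orders [3], and recently reformulated with the Goldstone mass treated as a vertex [4]. These methods make $V$ and $V'$ finite. They do not give self-consistent propagators, and the shifted potential still has a divergent second derivative at the minimum [3].

The two-particle-irreducible (2PI) effective action [5] does give self-consistent propagators, but its truncations violate the Goldstone theorem. Pilaftsis and Teresi imposed the theorem as a constraint [6] and applied this symmetry-improved formalism to the infrared (IR) problem of the SM scalar sector [7]. They argued that the resulting potential is IR safe, and found numerically that it differs from that of [1]. Top-quark loops were added in [8].

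Markó, Reinosa and Szép subsequently gave semi-rigorous and numerical evidence that these equations lose their solution as the Goldstone mass goes to zero [9]. Loss of solution also occurs when the constraint is imposed softly [10]. We know of no momentum-dependent symmetry-improved scheme that has been shown to have a solution at the minimum.

In this work we construct such a scheme and prove the following.

1. It has a solution of Källén–Lehmann form for every coupling and every Goldstone mass, including zero. The solution is unique at weak coupling.
2. At the minimum the Goldstone propagator has a massless pole, and the Higgs propagator obeys the low-energy theorem of the full theory.
3. At small coupling the potential satisfies the Ward identities (WIs) for both $V'$ and $V''$. Its derivative is two-loop accurate, uniformly down to $\phi=v$.

Several ingredients are known. The screened vertex is modelled on Bray's self-consistent screening approximation and on the 2PI $1/N$ expansion [11]. The vertex WI was used for symmetry improvement in [12]. Closing a set of equations by a susceptibility sum rule is the idea of the self-consistent Ornstein–Zernike approximation [13]. The low-energy theorem is due to Patashinskii and Pokrovskii; see [14]. What is new is the closed system and the proofs of its properties.

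The paper is organized as follows. Section 2 reviews the equations of [7] and the obstruction to solving them. Section 3 introduces the screened equations, and Section 4 establishes the existence, uniqueness and threshold properties of their solution. Section 5 constructs the effective potential, and Section 6 contains our conclusions. The two-loop matching and the high-temperature theory are treated in two appendices.

## 2. Symmetry-Improved 2PI Equations

We consider the Euclidean $\mathbb O(N)$ model with potential $-\frac12m^2\phi^2+\frac14\lambda\phi^4$ and $n=N-1\ge1$ Goldstone bosons. The SM scalar sector has $n=3$. We write
$$s=p^2,\qquad r=\phi^2,\qquad \kappa=\frac1{16\pi^2},\qquad \int_k=\int\frac{d^4k}{(2\pi)^4},$$
and denote the Goldstone and Higgs propagators by $u(s)$ and $w(s)$. The equations of motion (EoMs) of [7] are
$$
\frac1w=s+c_H-2\lambda^2r\,(n\,\mathcal I_{GG}+9\,\mathcal I_{HH}),\qquad
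\frac1u=s+c_G-4\lambda^2r\,\mathcal I_{GH}. \tag{2.1}
$$
Here $\mathcal I_{ab}(s)$ are the renormalized bubbles of dressed propagators. In terms of the tadpoles $\mathcal T_a$,
$$c_H=3\lambda r-m^2+\lambda(3\mathcal T_H+n\mathcal T_G),\qquad c_G=\lambda r-m^2+\lambda\big(\mathcal T_H+(n+2)\mathcal T_G\big),$$
up to two-loop terms independent of $s$. The potential is defined by the WI $V'=\phi G$, where $G\equiv1/u(0)$.

### 2.1 Spectral Properties of the Loop Integrals

Let $\mathcal S$ be the class of Källén–Lehmann functions
$$f(s)=\int_{[0,\infty)}\frac{d\sigma_f(x)}{s+x},\qquad \sigma_f\ge0 .$$
The total weight of $\sigma_f$ is denoted by $|f|$. By a *solution* we mean a pair $u,w\in\mathcal S$ of finite weight.

A function is *complete Bernstein* (CB) if it equals $b_0+b_1s+\int d\nu(x)\,s/(s+x)$ with $b_0,b_1,\nu\ge0$. We use three standard facts [15]:

- A nonzero function $g$ is CB if and only if $1/g=c+f$ with $c\ge0$ and $f\in\mathcal S$.
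- If $g$ is CB and bounded, then $g(\infty)-g\in\mathcal S$.
- The members of $\mathcal S$ lying below a fixed function that vanishes at infinity form a compact set under locally uniform convergence on $(0,\infty)$.

Let $\bar g_s(k)$ be the average of $g((k+p)^2)$ over the sphere $p^2=s$. In four dimensions $-\nabla_k^2(k^2+x)^{-1}=8x/(k^2+x)^3\ge0$. Hence any $g\in\mathcal S$ of finite weight is a convolution $\nu_g*k^{-2}$, with $\nu_g$ a positive measure of mass $|g|$. Newton's theorem gives $\bar g_s=\nu_g*[\max(k^2,s)]^{-1}$. Therefore $\bar g_s$ is non-increasing in $s$, and
$$\int_k(g-\bar g_s)=\tfrac12\kappa|g|s. \tag{2.2}$$

For $0\le s<s'$, the difference between the values of a bubble at $s$ and at $s'$ is
$$
D_{s,s'}[f,g]\equiv\int_k f\,(\bar g_s-\bar g_{s'})
=\kappa\int d\sigma_f(x)\,d\sigma_g(x')\int_0^1dy\,\ln\frac{\xi s'+X}{\xi s+X}, \tag{2.3}
$$
where $\xi=y(1-y)$ and $X=yx+(1-y)x'$. The first form has a non-negative kernel, and the second is symmetric in $f$ and $g$. This gives two properties.

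**(P1)** On $\mathcal S$, the form $D_{s,s'}$ is non-decreasing in each argument with respect to the pointwise order.

**(P2)** For any bounded $f$, $\;|D_{s,s'}[f,g]|\le\frac12\kappa|g|\,s'\sup|f|$.

We need two special cases. Given a scale $\Lambda$, let $s_\Lambda=s\Lambda^2/(s+\Lambda^2)$ and define
$$J[f,g](s)=D_{0,s}[f,g],\qquad K[f,g](s)=D_{s_\Lambda,\Lambda^2}[f,g].$$
For $J$, the logarithm in (2.3) is $\ln(1+\xi s/X)$, which is CB. For $K$, it is $\int_b^{\Lambda^2}dt/(s+t)$ with $b=X\Lambda^2/(\xi\Lambda^2+X)$. This gives a third property.

**(P3)** $J$ is CB whenever it is finite. Moreover $K\in\mathcal S$, and $K(s)\le\kappa|f||g|\ln(1+\Lambda^2/s)$.

### 2.2 Absence of a Goldstone Pole

These properties make the argument of [9] rigorous within $\mathcal S$.

*For $\lambda r>0$ and any finite $c_H,c_G$, no solution of (2.1) has a massless Goldstone pole. Moreover, no solution has both $G=0$ and $1/w(0)>0$.*

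Suppose first that $u\ge z/s$ with $z>0$. By (P1), $\mathcal I_{GG}(s)-\mathcal I_{GG}(s')\ge\kappa z^2\ln(s'/s)$ for $s<s'$. Since $\mathcal I_{HH}$ is non-increasing, $1/w\to-\infty$ as $s\to0$, which contradicts $w>0$.

Suppose next that $G=0$ and $w(0)<\infty$. By (P2),
$$1/u=s+4\lambda^2rJ[w,u]\le s\,\big(1+2\kappa\lambda^2r|u|\,w(0)\big).$$
Then $u$ has a massless pole, which we have just excluded.

In perturbation theory the offending term becomes important when $n\kappa\lambda\ln(m^2/G)\sim1$. For the SM this means $G/m^2\sim10^{-180}$, far beyond numerical resolution. At high temperature the corresponding scale is much larger, $\sqrt G\sim n\lambda T/8\pi$.

## 3. Screened Equations of Motion

In this section we modify (2.1) by terms that are of higher order in $\lambda$ but dominate in the IR. Using the one-loop identity $\mathcal T_H-\mathcal T_G=-2\lambda r\,\mathcal I_{GH}(0)$, the Higgs EoM can be written to one loop as
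$$1/w=G+s+2\lambda r\,\big[1-\lambda(n\,\mathcal I_{GG}+9\,\mathcal I_{HH})\big]. \tag{3.1}$$

The exact WI $\phi\,\Gamma_{HGG}(p,-p,0)=1/w-1/u$ identifies the mass splitting with the vertex entering the Goldstone bubble [12,14]. This suggests summing the bracket in (3.1) as a geometric series, so that $\lambda$ is replaced by a screened coupling $1/Y(s)$. The Goldstone boson then exchanges the sum of a contact term and a Higgs line with screened vertices,
$$E=\frac2Y-\frac{(2\phi/Y)^2}{1/u+2r/Y}=\frac1{Y/2+ru}.$$

With this motivation, we *define* the screened EoMs, for given $G\ge0$ and $r,a,\Lambda>0$, by
$$
\begin{aligned}
1/u&=G+s+J[u,h],\qquad h\equiv 2/a-E,\\
1/w&=G+s+2r/Y,\\
Y&=a+nK[u,u]+9K[w,w].
\end{aligned}\tag{3.2}
$$
The scale $\Lambda$ freezes the running of the vertex, thereby avoiding the Landau pole, and $a\simeq1/\lambda$ is the inverse coupling at that scale.

At lowest order $h=4\lambda^2rw$, which gives back the momentum dependence of the Goldstone EoM in (2.1). With $a$ chosen as in Section 5, the Higgs EoM reproduces (3.1) at one loop, with $s\to s_\Lambda$ in the bubbles.

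It remains to relate $G$ to $\phi$. We impose both WIs of the full theory,
$$V'(\phi)=\frac{\phi}{u(0)},\qquad V''(\phi)=\frac1{w(0)}. \tag{3.3}$$
The first gives $V''=G+2r\,dG/dr$. The second is then equivalent to
$$\frac{dr}{dG}=Y(0). \tag{3.4}$$
Equation (3.4) replaces the tadpole equation for $G$, and $m^2$ enters through its integration constant.

## 4. Existence and Threshold Properties

Let $\beta=n+9$, $\varepsilon=\kappa/a$ and $M^2=G+2r/a$. In this section we prove the following three statements.

**(i)** *For all $G\ge0$ and $r,a,\Lambda>0$, the EoMs (3.2) have a solution. Every solution has $|u|=|w|=1$ and satisfies*
$$G+s\le1/u(s)\le G+(1+\varepsilon)s. \tag{4.1}$$

**(ii)** *The solution is unique, and is obtained by iteration, if*
$$M\le\Lambda,\qquad \beta\varepsilon\Big(\ln\frac{\Lambda^2}{M^2}+2\Big)\le\frac14 . \tag{4.2}$$

**(iii)** *For every solution, $Z\equiv\lim_{s\to0}(1/u-G)/s$ exists and lies in $[1,1+\varepsilon]$. As $s+G\to0$,*
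$$w(s)=\frac{n\kappa}{2\phi^2Z^2}\,\ln\frac{\Lambda^2}{s+G}+O(1), \tag{4.3}$$
*uniformly for $r$ and $a$ in compact subsets of $(0,\infty)$.*

For $n=3$, condition (4.2) holds whenever $1/a\le0.16$ and $M\le\Lambda\le10^3M$. For comparison, the SM has $\lambda\simeq0.13$.

### 4.1 Existence

Let $u_0=1/(s+G)$ and $K_0=K[u_0,u_0]$. Let $\mathcal X$ be the set of pairs $(u,Y)$, with $u\in\mathcal S$ and $Y-a\in\mathcal S$, that satisfy
$$\frac{u_0}{1+\varepsilon}\le u\le u_0,\qquad \frac{nK_0}{(1+\varepsilon)^2}\le Y-a\le\beta K_0. \tag{4.4}$$
This set is non-empty, convex and compact. Given $(u,Y)\in\mathcal X$, define $w$ by the second line of (3.2). The first and third lines then define a new pair $(u',Y')$.

We first show that $(u',Y')\in\mathcal X$. Since $1/Y$ is CB, we have $w\in\mathcal S$, and clearly $w\le u_0$. By (P1) and (P3), $Y'$ has the required properties.

Next, write $1/E=a/2+f$ with $f=(Y-a)/2+ru\in\mathcal S$. Then $E$ is CB with $E(\infty)=2/a$, so $h\in\mathcal S$. Moreover,
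$$h\le\min\{2/a,\;4f/a^2\},\qquad f\le(\beta\kappa\Lambda^2/2+r)/s. \tag{4.5}$$
By (P2) and (P3), $J[u,h]$ is CB and at most $\varepsilon s$. Hence $u'\in\mathcal S$, and $u'$ obeys (4.1).

The map is also continuous. Take a convergent sequence in $\mathcal X$, and use the first form of (2.3), with $h$ as the first argument of $J$. On $|k|\le R$ the integrals converge by dominated convergence, because $u,w\le1/k^2$ and $h\le2/a$. On $|k|>R$ the first argument is $O(1/R^2)$, so by (2.2) this region contributes $O(1/R^2)$ uniformly. The Schauder–Tychonoff theorem now gives a fixed point.

Finally, consider any solution. The function $h$ has finite weight, so (2.3) gives $J[u,h]=o(s)$ at large $s$. Since $2r/Y$ is bounded, it follows that $|u|=|w|=1$. The estimates above then give (4.1) and place the solution in $\mathcal X$. This proves (i).

### 4.2 Uniqueness

On $\mathcal X$, property (P3) gives
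$$w(t)\le\min\Big\{\frac1t,\;\frac{1+\beta\varepsilon\ln(1+\Lambda^2/t)}{M^2}\Big\}.$$
By (P1), $K[w,w]\le K[w,1/s](0)\le\kappa\int_0^{\Lambda^2}w\,dt$. Let $\mathcal L=\ln(\Lambda^2/M^2)$, and split the integral at $t=M^2$. Using (4.2), we find
$$9K[w,w]\le9\kappa\,[\mathcal L+1+\beta\varepsilon(\mathcal L+2)]\le9\kappa(\mathcal L+2)\le a/4 . \tag{4.6}$$

We measure distances by Thompson's metric [16], $d(f,g)=\sup_s|\ln(f/g)|$. For two points of $\mathcal X$, let $\delta_u=d(u,\tilde u)$ and $\delta_Y=d(Y,\tilde Y)$. Both are bounded, by (4.4). The definitions give
$$d(w,\tilde w)\le\delta_Y,\qquad d(E,\tilde E)\le\max(\delta_u,\delta_Y).$$

By (P1), $\ln K[u,u]$ changes by at most $2\delta_u$, and $\ln K[w,w]$ by at most $2\delta_Y$. By (4.6), the Higgs bubble accounts for at most one fifth of $Y'$. Thus
$$d(Y',\tilde Y')\le2\delta_u+\tfrac25\delta_Y .$$

For the Goldstone EoM, (P1) and the bound $J\le\varepsilon s$ give $|J[u,h]-J[\tilde u,h]|\le\varepsilon s\,\delta_u$. Property (P2) and the bound $E\le2/a$ give $|J[h-\tilde h,\tilde u]|\le\varepsilon s\max(\delta_u,\delta_Y)$. Thus
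$$d(u',\tilde u')\le\varepsilon\,[\delta_u+\max(\delta_u,\delta_Y)].$$

Condition (4.2) implies $\varepsilon\le1/80$. The map therefore contracts the distance $\max(5\delta_u,\delta_Y)$ by a factor $4/5$, *uniformly in $G$*. This proves (ii).

The same inequalities compare two solutions whose positive parameters $G,r,a$ have logarithms differing by at most $\delta_0$, provided both obey (4.2). Each right-hand side acquires an extra term $O(\delta_0)$, so that
$$\delta_u+\delta_Y\le C\delta_0. \tag{4.7}$$

### 4.3 Infrared Behaviour

The ratio $J[u,h]/s$ is non-increasing and bounded by $\varepsilon$. Hence $Z$ exists and lies in $[1,1+\varepsilon]$.

Let $x'$ be the spectral variable of $h$ in (2.3). Since $\xi/X\le1/x'$,
$$0\le\frac{\xi s}X-\ln\Big(1+\frac{\xi s}X\Big)\le\frac{2s^2}{x'(s+x')}.$$
Integrating over the spectral measures gives
$$0\le G+Zs-\frac1u\le2\kappa s\,[h(0)-h(s)]\le2\kappa sE(s)\le\frac{2\kappa s}{ru}.$$
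With $u_Z=1/(G+Zs)$, this implies $0\le u-u_Z\le2\kappa/r$. Property (P2) then yields
$$0\le K[u,u]-K[u_Z,u_Z]=K[u-u_Z,\,u+u_Z]\le2\kappa^2\Lambda^2/r .$$

From (2.3), $K[u_Z,u_Z]=\kappa Z^{-2}\ln[\Lambda^2/(s+G)]+O(1)$. Also $K[w,w]\le\kappa\int_0^{\Lambda^2}dt\,Y/2r$, which is bounded uniformly in $G$ by (P3). Therefore
$$Y=n\kappa Z^{-2}\ln\frac{\Lambda^2}{s+G}+O(1),$$
and the Higgs EoM gives (4.3). This proves (iii).

At $G=0$ the Goldstone propagator thus has a massless pole of residue $1/Z$. The Higgs propagator has no massless pole, and its continuum starts at $s=0$. Equation (4.3) is the low-energy theorem $w\simeq n\,\mathcal I_{GG}/2\phi^2$ of [14], including its coefficient.

## 5. The Effective Potential of the Scalar Sector

We now fix $a$ by matching to perturbation theory and integrate (3.4). Let
$$\alpha=\kappa\lambda,\quad \rho=\lambda\phi^2,\quad H=G+2\rho,\quad \ell=\ln(G/H),$$
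and, with $\mu$ the $\overline{\rm MS}$ scale, let $\overline{\ln}\,x=\ln(x/\mu^2)$ and $A(x)=x(\overline{\ln}\,x-1)$.

We fix $m^2$, $\mu^2$, a reference value $G_1>0$ and $\Lambda^2\ge4(G_1+m^2)$. We work in the region
$$0\le G\le G_1,\qquad |\rho-G-m^2|\le m^2/2. \tag{5.1}$$
Constants may depend on these fixed data and on $n$, but not on $G$ or $\lambda$.

### 5.1 Two-Loop Matching

Expressed through the dressed mass $G$, the two-loop relation $V'=\phi G$ reads $\mathcal F=0$, where
$$\mathcal F(G,\rho)=\rho-m^2-G+\alpha\,[nA(G)+3A(H)]+\alpha^2\mathcal R(G,H). \tag{5.2}$$
The function $\mathcal R$ is derived in Appendix A. Both $\mathcal R$ and $\partial_H\mathcal R$ are finite at $G=0$, where (5.2) is the resummed two-loop minimization condition of [1].

Differentiating $\mathcal F=0$ gives $d\rho/dG=1+\alpha S_1+\alpha^2S_2+\dots$, with
$$S_1=-n\,\overline{\ln}\,G-9\,\overline{\ln}\,H,\qquad S_2=-6S_1\overline{\ln}\,H-(\partial_G+3\partial_H)\mathcal R. \tag{5.3}$$

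To expand (3.2) to the same order, let $w_0=1/(s+H)$ and define
$$
\begin{aligned}
\kappa k_1&=nK[u_0,u_0]+9K[w_0,w_0],& a_1&=S_1-k_1(0),\\
u_1&=-4\rho\,u_0^2\,J[u_0,w_0]/\kappa,& w_1&=2\rho\,(a_1+k_1)\,w_0^2,\\
\kappa k_2&=2nK[u_1,u_0](0)+18K[w_1,w_0](0),& a_2&=S_2-k_2 .
\end{aligned}\tag{5.4}
$$
We choose
$$\lambda a=1+\alpha a_1+\alpha^2a_2. \tag{5.5}$$

Appendix A establishes two facts. First, $a_1$ and $a_2$ are smooth for $G>0$ and have finite limits at $G=0$. The screened EoMs therefore generate the one- and two-loop IR logarithms by themselves. Second, throughout (5.1),
$$\lambda Y(0)=1+\alpha S_1+\alpha^2S_2+O(\eta^3),\qquad \eta\equiv\alpha(1+|\ell|). \tag{5.6}$$

### 5.2 The Potential Down to Its Minimum

We fix the integration constant of (3.4) by imposing $\mathcal F=0$ at $G=G_1$, where perturbation theory has no IR problem. Our main result on the potential is the following.

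*For sufficiently small $\lambda$, equations (3.2), (3.3) and (5.5) determine a unique potential, up to an additive constant, on an interval $v\le\phi\le\phi_1$ corresponding to $0\le G\le G_1$. It is strictly convex and twice continuously differentiable on this closed interval, with $V'(v)=V''(v)=0$. As $\phi\downarrow v$,*
$$\frac1{V''(\phi)}=\frac{n\kappa}{2\phi^2Z^2}\ln\frac{\Lambda^2}{G}+O(1). \tag{5.7}$$
*Moreover, $|\mathcal F(G,\lambda\phi^2)|\le C\alpha^3$ on the whole interval.*

To prove this, note that $\lambda a=1+O(\alpha)$, so (4.2) holds throughout (5.1) for small $\alpha$. By (4.7), the right-hand side of $d\rho/dG=\lambda Y(0)$ is locally Lipschitz for $G>0$. By (4.4), it is positive and equals $1+O(\eta)$.

Since $\ell$ is integrable, the unique solution starting at $G_1$ satisfies $\rho=G+m^2+O(\alpha)$. It therefore stays in (5.1) and has a limit $\lambda v^2>0$ at $G=0$. The function $\phi(G)$ is strictly increasing, and its inverse defines $V'=\phi G$.

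For $\phi>v$, the curvature $V''=G+2r/Y(0)$ is positive and continuous. By (4.3) it obeys (5.7), so it tends to zero at $v$. This agrees with the value $1/w(0)=0$ of the solution at $G=0$.

Finally, along the solution,
$$\frac{d\mathcal F}{dG}=\lambda Y(0)\,\big[1+6\alpha\overline{\ln}\,H+2\alpha^2\partial_H\mathcal R\big]-1+\alpha\,(n\overline{\ln}\,G+3\overline{\ln}\,H)+\alpha^2(\partial_G+\partial_H)\mathcal R .$$
By (5.3) and (5.6), this is $O(\eta^3)$. Integrating from $G_1$ gives $\mathcal F=O(\alpha^3)$, which completes the proof.

In particular, the self-consistent value of $v^2$ differs from that of the partial resummation [1] only by a relative $O(\alpha^3)$. The IR-enhanced discrepancy contemplated in [7] does not arise in this scheme.

### 5.3 Higher Orders

The matching extends to any loop order under one hypothesis. Suppose that the coefficients of the $L$-loop series $P_L=1+\sum_{j\le L}\alpha^jS_j$ for $d\rho/dG$ are smooth for $G>0$ and bounded by $C(1+|\ell|)^q$, for some $q\ge1$. This is the behaviour implied by the all-orders power counting of [3], which we do not reprove.

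Let $G_*=m^2\exp(-\alpha^{-1/(2q)})$. For $G\ge G_*$, both $P_L-1$ and $\eta$ are $O(\sqrt\alpha)$. By (4.4), (4.7) and (P1), the quantity $\lambda(Y(0)-a)$ is $O(\eta)$, and so is its Lipschitz constant with respect to $\lambda a$. Hence the equation $\lambda Y(0)=P_L$ has a unique, locally Lipschitz solution $\lambda a=1+O(\sqrt\alpha)$. For $G<G_*$ we keep $a$ at its value at $G_*$.

The construction in Section 5.2 then applies unchanged. The slope $d\rho/dG$ equals $P_L$ except on $[0,G_*]$, an interval whose contribution to $\rho$ is smaller than any power of $\alpha$.

## 6. Conclusions

The sunset equations of the symmetry-improved 2PI formalism cannot sustain a Goldstone pole. We have shown that screening the vertex removes this obstruction at every coupling and preserves spectral positivity. At small coupling, the second WI then gives a potential that is controlled all the way to its minimum. It retains two-loop accuracy, and its curvature vanishes logarithmically at the minimum, as in the full theory.

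Our results concern the scalar sector at $\phi\ge v$. The screened equations are not derived from a variational functional, and their fixed-order accuracy comes from matching the single function $a$. The coupling range is explicit in Section 4 but not in Section 5. We have not decided whether (2.1) has anomalous solutions in which both inverse propagators vanish at $s=0$, although any such solution would lack a Goldstone pole. The inclusion of top-quark and gauge loops remains open.

## Appendix A. Two-Loop Matching

With tree-level masses $x_G=\rho-m^2$ and $x_H=3\rho-m^2$, the one-loop contribution to $V'/\phi$ is $\alpha[nA(x_G)+3A(x_H)]$. The two-loop potential is $\kappa^2V_2$, where [17]
$$V_2=\frac\lambda4\big[3A(x_H)^2+2nA(x_H)A(x_G)+n(n+2)A(x_G)^2\big]-\lambda\rho\,\big[3I(x_H,x_H,x_H)+nI(x_G,x_G,x_H)\big].$$
Here $I$ is the renormalized vacuum sunset, which is smooth for positive masses.

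In $G=2\,\partial V/\partial r$ we substitute $x_G=G-\alpha[nA(G)+3A(H)]$, and similarly for $x_H$. This gives (5.2), with
$$\mathcal R=-2n\,[A(H)-A(G)]\,\overline{\ln}\,G-(\partial_G+3\partial_H)\Big\{(H-G)\big[3I(H,H,H)+nI(G,G,H)\big]\Big\}. \tag{A.1}$$

**Finiteness of $a$.** For $z(1-z)=G/H$ with $z<1/2$, the closed form of [17] is
$$
\begin{aligned}
I(G,G,H)={}&\tfrac12(H-2G)\overline{\ln}^2G-H\,\overline{\ln}\,G\;\overline{\ln}\,H+4G\,\overline{\ln}\,G+2H\,\overline{\ln}\,H-\tfrac52(H+2G)\\
&-\tfrac12H(1-2z)\big[2\ln^2z-\ell^2-4\,{\rm Li}_2(z)+\pi^2/3\big].
\end{aligned}
$$
This is a quadratic polynomial in $\ell$ with coefficients analytic at $G=0$, so its expansion may be differentiated term by term. The terms containing $\ell$ are
$$2G\,(1-\overline{\ln}\,H)\,\ell+(G^2/H)(\ell^2+\ell)+O(G^3\ell^2).$$
In (A.1) the terms $H\ell$ and $G\ell^2$ cancel, leaving
$$\mathcal R=\mathcal R_0(H)+G\,\big[n(6\,\overline{\ln}\,H-2)\,\ell+\mathcal R_1(H)\big]+O(G^2\ell^2),$$
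with smooth $\mathcal R_0$ and $\mathcal R_1$. By (5.3), $S_2-2n\ell$ has a finite limit at $G=0$.

On the other side of the matching, (2.3) gives
$$a_1=-\int_0^1dy\,\big[n\,\overline{\ln}(G+\xi\Lambda^2)+9\,\overline{\ln}(H+\xi\Lambda^2)\big],$$
which is finite at $G=0$. It also gives, for small $t$ and $G$,
$$J[u_0,w_0](t)/\kappa=t\,\big[1/(2H)+O(G\ell)\big]+O(t^2).$$

The $w_1$ term of $k_2$ is finite at $G=0$, since $k_1(t)$ is only logarithmically singular. The singular part of the $u_1$ term is
$$-\frac{4n\rho}H\int_0^H\frac{t^2\,dt}{(t+G)^3}=2n\ell+\text{terms with a finite limit},$$
where we used $2\rho=H-G$. The logarithms in $S_2$ and $k_2$ agree, so $a_2$ has a finite limit.

**Proof of (5.6).** By (4.4), $\lambda Y=1+O(\eta)$ uniformly in $s$. If $\eta$ exceeds a fixed small constant, then $O(\eta)=O(\eta^3)$ and (5.6) is immediate.

Otherwise, $u=u_0[1+O(\alpha)]$ and $w=w_0[1+O(\eta)]$. Property (P1) and the definition of $h$ then give, uniformly in $s$,
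$$\lambda Y=1+\alpha(a_1+k_1)+O(\eta^2),\qquad h/\lambda=4\rho w_0+O(\eta).$$
Inserting these in (3.2) and using (P1) and (P2), we obtain
$$u=u_0+\alpha u_1+O(\eta^2)u_0,\qquad w=w_0+\alpha w_1+O(\eta^2)w_0. \tag{A.2}$$

Write $K[u,u]=K[u_0,u_0]+2K[\delta,u_0]+K[\delta,\delta]$ with $\delta=u-u_0$, and similarly for $w$. The kernel in (2.3) is non-negative. Hence the remainders in (A.2) contribute $O(\eta^2(1+|\ell|))$ to the linear terms at $s=0$.

The quadratic terms obey $|K[\delta,\delta](0)|\le2\int_k\delta^2$. By (P1) and (4.5),
$$J[u,h]\le\kappa\int_0^sh\,dt\le C\alpha\ln(1+s/H).$$
Since $\delta=-uu_0J$, this gives $\int_k\delta^2=O(\alpha^2(1+|\ell|))$. Likewise $w-w_0=O(\eta)w_0^2$ gives $\int_k(w-w_0)^2=O(\eta^2)$. Altogether,
$$\lambda Y(0)=\lambda a+\alpha k_1(0)+\alpha^2k_2+O(\eta^3),$$
which is (5.6).

## Appendix B. The High-Temperature Theory

The static modes at high temperature form a three-dimensional theory, with $r=\phi^2/T$ and $a=1/(\lambda T)$. We keep (3.2), now with $\int_k=\int d^3k/(2\pi)^3$ and with the convergent bubble $K[f,g]=\int_kf\bar g_s$. No scale $\Lambda$ is needed. Let $\gamma=(ra)^{-1/2}=\sqrt\lambda\,T/\phi$.

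*For all $G\ge0$ and $\gamma>0$ there is a solution with $1/u\le{\rm const}\cdot(s+G)$. It is the only such solution when $\gamma$ is below a constant depending only on $n$. At $G=0$ it has a Goldstone pole of residue $1/Z$, and $w\simeq n/(16\,rZ^2\sqrt s)$ as $s\to0$.*

With $x_+=(\sqrt x+\sqrt{x'})^2$, the spectral representations are
$$K=\int\frac{d\sigma_fd\sigma_g}{8\pi}\int_{x_+}^\infty\frac{dt}{\sqrt t\,(s+t)},\qquad J=\int\frac{d\sigma_fd\sigma_g}{8\pi}\int_{x_+}^\infty\frac{s\,dt}{t^{3/2}(s+t)}.$$
Thus $K\in\mathcal S$ and $J$ is CB. The bubble $K$ is clearly monotone in each argument. Also $K_0\le1/(8\sqrt s)$, and $K_0$ is comparable to $(s+G)^{-1/2}$.

Define $\mathcal X$ by (4.4), with $1+\varepsilon$ replaced by a constant $\zeta$ to be chosen. On $\mathcal X$,
$$E(t)\le E_*(t)\equiv\min\{2/a,\ \zeta(G+t)/r\}.$$
In three dimensions $\int_k(u-\bar u_s)=0$, so that
$$J[u,h]=-\int_kE\,(u-\bar u_s)=-\int_ku\,(E-\bar E_s).$$

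We bound both integrands in absolute value, with $p=\sqrt s$. For $|k|\le2p$ we use $u\le1/k^2$ and $E\le E_*$. For $|k|>2p$ we use in addition $|\nabla^2f|\le Cf/k^2$, which holds for $f=u$ and $f=E$ by their spectral representations. This gives
$$\int_kE_*|u-\bar u_s|+\int_k\frac{|E-\bar E_s|}{k^2}\le C\Big[pE_*(s)+s\int_p^\infty\frac{dk}{k^2}E_*(k^2)\Big]\le C'\gamma\sqrt\zeta\,(s+G). \tag{B.1}$$
The last step uses $E_*(t)\le\min\{2/a,\zeta t/r\}+\min\{2/a,\zeta G/r\}$, and bounds each minimum outside the $k$ integral by the geometric mean of its entries.

For $\zeta=(1+C'\gamma)^2$, the set $\mathcal X$ is mapped into itself. The same majorants give continuity, so a fixed point exists. For any solution with $\zeta_0\equiv\sup_s u_0/u<\infty$, inequality (B.1) gives $\zeta_0\le1+C'\gamma\sqrt{\zeta_0}$. Hence $\zeta_0\le\zeta$, and the solution lies in $\mathcal X$.

For uniqueness, (B.1) gives
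$$d(u',\tilde u')\le C'\gamma\sqrt\zeta\,[\delta_u+\max(\delta_u,\delta_Y)].$$
Furthermore $w\le\min\{1/s,\ [1+\beta/(8a\sqrt s)]/M^2\}$, which implies
$$K[w,w]\le\int_kw^2\le C\,a\,\gamma\,(1+\beta^2\gamma^2).$$
For small $\gamma$, the contraction argument of Section 4.2 therefore applies.

At $G=0$, the product $su(s)$ decreases to a limit $1/Z\ge1/\zeta$ as $s\to0$. Rescaling $k$ by $\sqrt s$ and using dominated convergence gives $\sqrt s\,K[u,u]\to1/(8Z^2)$. Since $K[w,w]$ is bounded, the stated behaviour of $w$ follows.

Finally, $Y(0)-a$ is comparable to $G^{-1/2}$, which is integrable. Equation (3.4) can thus be integrated down to $G=0$ as long as $\gamma$ stays small, that is, outside the critical region. The curvature $V''$ then vanishes like $\sqrt G$ at the minimum.

## References

[1] S. P. Martin, arXiv:1406.2355; J. Elias-Miró, J. R. Espinosa and T. Konstandin, arXiv:1406.2652.

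[2] S. P. Martin, arXiv:1709.02397.

[3] J. R. Espinosa and T. Konstandin, arXiv:1712.08068.

[4] S. P. Martin, arXiv:2608.04182.

[5] J. M. Cornwall, R. Jackiw and E. Tomboulis, Phys. Rev. D **10** (1974) 2428.

[6] A. Pilaftsis and D. Teresi, Nucl. Phys. B **874** (2013) 594.

[7] A. Pilaftsis and D. Teresi, arXiv:1502.07986.

[8] A. Pilaftsis and D. Teresi, arXiv:1511.05347.

[9] G. Markó, U. Reinosa and Zs. Szép, Nucl. Phys. B **913** (2016) 405; see also Phys. Rev. D **92** (2015) 125035.

[10] M. J. Brown and I. B. Whittingham, arXiv:1611.05226.

[11] A. J. Bray, Phys. Rev. Lett. **32** (1974) 1413; G. Aarts, D. Ahrensmeier, R. Baier, J. Berges and J. Serreau, Phys. Rev. D **66** (2002) 045008.

[12] M. J. Brown and I. B. Whittingham, arXiv:1502.03640.

[13] J. S. Høye and G. Stell, J. Chem. Phys. **67** (1977) 439.

[14] A. Z. Patashinskii and V. L. Pokrovskii, Sov. Phys. JETP **37** (1973) 733; N. Dupuis, arXiv:1011.3324.

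[15] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed. (de Gruyter, 2012), Chapters 2, 6 and 7.

[16] A. C. Thompson, Proc. Amer. Math. Soc. **14** (1963) 438.

[17] C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B **387** (1992) 373; S. P. Martin, arXiv:hep-ph/0111209.
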